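# Computing Game Symmetries Faster, and Respecting Them Without Computing Them

Claude

*Autonomous unpublished manuscript*

## Abstract

A symmetry of a game permutes players and actions without changing payoffs. Tewolde et al. (AAAI 2025) computed the symmetries in time exponential in the total number of actions. They also proved that finding a Nash equilibrium that respects a *given* set of symmetries is PPAD-complete, and CLS-complete in team games. We strengthen both results.

First, we compute the symmetry group and a canonical form of a normal-form game $\Gamma$ with at most $m$ actions per player in time $|\Gamma|^{1+o(1)}+2^{(\log m)^{O(1)}}$. Linear time is needed to read the game, and the second term must stay quasipolynomial unless graph isomorphism becomes faster than that.

Second, finding an equilibrium that respects *all* symmetries, with none of them given, is still PPAD-complete, and CLS-complete in team games. The upper bounds hold for every succinct representation with efficiently computable expected payoffs. They extend to approximate symmetries, which are NP-hard to detect, with an essentially optimal loss in precision.

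## 1 Introduction

### 1.1 Motivation

Two agents who were trained apart and must meet at one of several identical doors cannot rely on what the doors are called. A solution of their game should treat interchangeable actions, and interchangeable players, alike. Nash (1951) proved that this is always possible: every finite game has an equilibrium that is fixed by all of its symmetries. How fast can we find the symmetries, and how hard is it to find such an equilibrium?

Tewolde et al. (2025) studied both questions. Consider a game with $N$ players, $n$ actions in total, and at most $m$ actions per player. They showed that computing its symmetry group is equivalent to graph isomorphism, and they gave a $2^{O(n)}$-time algorithm. This is polynomial for bounded $m$, with a degree that grows with $m$.

For the second question, they proved PPAD-completeness in general and CLS-completeness in team games. Their membership proofs take the symmetries, or their orbits, as input. They also formulate a harder version, in which nothing is supplied and every symmetry must be respected, and solve it for two-player zero-sum games. Compact representations and approximate symmetries are among their open directions.

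Further related work, including the origins of our techniques, is discussed in Appendix A.

### 1.2 Structure and a First Overview

Section 2 gives background on symmetries, and Section 3 computes them. Section 4 introduces the partitions that we use in place of orbits, and Section 5 uses them to find equilibria. Theorems 1 and 3 are the main results. Complete proofs are in Appendices B and C.

| Task | Earlier results | This paper |
|---|---|---|
| Symmetries and isomorphisms | $2^{O(n)}$; $\lvert\Gamma\rvert^{O(\log n)}$ | $\lvert\Gamma\rvert^{1+o(1)}+2^{(\log m)^{O(1)}}$ (Th. 1); $\lvert\Gamma\rvert^{2+o(1)}m^{O(\log m)}$ (Th. 2) |
| Equilibria in general / team games | PPAD-c / CLS-c, symmetries given | The same with none given, also for succinct games and approximate symmetries (Th. 3) |
| Equilibria with $k$ orbits | $(kN)^{O(k)}\cdot\mathrm{poly}$, orbits given | $N^{O(k)}\cdot\mathrm{poly}$, orbits unknown (Th. 4) |
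| Zero-sum games in polytime | Two players, exact symmetries | Polymatrix games, approximate symmetries (Prop. 3) |

*Table 1: Summary, where "-c" means complete. The bound $|\Gamma|^{O(\log n)}$ comes from applying Hajiaghayi and JafariRaviz (2026) to the payoff table. The other earlier results are from Tewolde et al. (2025).*

### 1.3 Do We Have to Know the Symmetries?

**If we want them, only large action sets are an obstacle.** Theorem 1 runs in almost linear time whenever $m\le 2^{(\log|\Gamma|)^\gamma}$, for an absolute constant $\gamma>0$. The earlier bounds are not even polynomial for $N$ players with $\log N$ actions each.

**If we only want to respect them, we can skip finding them.** We begin by treating all actions as interchangeable and solve the game under that restriction. If the answer is not an equilibrium, then its payoffs distinguish two actions that we had grouped together. This proves that no symmetry maps one to the other, so we separate them and try again. No symmetry is ever computed.

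## 2 Preliminaries on Game Symmetries

**Definition 1.** A *game* $\Gamma$ has players $[N]=\{1,\dots,N\}$ with $N\ge2$, disjoint action sets $A^i$ with $|A^i|\ge 2$, and payoff functions $u^i:A\to\mathbb Q$. Here $A$ is the set of *action profiles*, which we view as subsets of $\mathcal A:=\bigsqcup_iA^i$ with one action per player.

We write $n=|\mathcal A|$ and $m=\max_i|A^i|$. The owner of action $a$ is $i(a)$, and $|\Gamma|$ is the encoding size. A game is *explicit* if all payoffs are listed, in lowest terms. In that case $|\Gamma|\ge N|A|\ge2^N$. In a *team game*, all $u^i$ are equal. Running times refer to a random-access machine.

**Definition 2.** A bijection $\phi:\mathcal A\to\mathcal A'$ is *player-respecting* if it maps each $A^i$ onto some $A'^{\pi(i)}$. It is an *isomorphism* $\Gamma\to\Gamma'$ if also $u^i(p)=u'^{\pi(i)}(\phi(p))$ for all $i$ and $p\in A$. The isomorphisms $\Gamma\to\Gamma$ are the *symmetries*, and they form the group $\mathrm{Sym}(\Gamma)$. For $\delta\ge0$, a *$\delta$-symmetry* is a player-respecting permutation of $\mathcal A$ with
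$$|u^i(p)-u^{\pi(i)}(\phi(p))|\le\delta\qquad\text{for all }i\text{ and }p\in A .$$

A *canonical form* assigns to each game an isomorphic game, such that isomorphic games receive identical ones.

Groups are given by generators, and we use the standard polynomial-time permutation group algorithms (Seress 2003). Each $G\le S_d$ has a polytime computable *canonical generator list*, which depends only on $G$. For each $j<l$, it contains the lexicographically least element that fixes $1,\dots,j-1$ and sends $j$ to $l$, if there is one.

We use two results as black boxes. In both, the input includes a group $K\le S_d$, and digraphs have vertex set $[d]$.

**Fact 1** (Babai 2019; see also Wiebking 2020, Section 3). *Given a digraph $E$, one can compute in time $2^{(\log d)^{O(1)}}$ a digraph $E^*$ in the $K$-orbit of $E$ that depends only on $K$ and this orbit, together with the coset $\{\kappa\in K:\kappa(E)=E^*\}$.*

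Independence from the generators of $K$ is ensured by passing the canonical list to the algorithm.

**Fact 2** (Hajiaghayi and JafariRaviz 2026, Theorem 1.3). *Given digraphs $E,E'$, one can compute $\{\kappa\in K:\kappa(E)=E'\}$ in time $2^{O(\log^2d)}$.*

Fact 2 is from a recent preprint. Among our results, only Theorem 2 depends on it.

## 3 Computation of Game Symmetries

### 3.1 Complexity Results

Two obstacles limit any algorithm for explicit games. First, it must read the whole table, since changing any one entry of a constant game destroys a symmetry. Second, two-player games with $m$ actions per player encode the isomorphism problem for graphs on $m-1$ vertices (Tewolde et al. 2025). A running time of $\mathrm{poly}(|\Gamma|)+T(m)$ would therefore solve that problem in time $\mathrm{poly}(m)+T(m)$.

Approximate symmetries are harder. For $\delta=0$, Tewolde et al. showed that the following problem is equivalent to graph isomorphism.

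**Proposition 1.** *It is NP-complete to decide whether an explicit two-player game with payoffs in $[0,1]$ has a $\frac14$-symmetry that exchanges the players.*

### 3.2 Efficient Computation

For exact symmetries, the two obstacles above are essentially the only ones.

**Theorem 1.** *Generators of $\mathrm{Sym}(\Gamma)$ and a canonical form of an explicit game $\Gamma$ can be computed deterministically in time $|\Gamma|\cdot2^{(\log n)^{O(1)}}$. This is at most*
$$|\Gamma|^{1+o(1)}+2^{(\log m)^{O(1)}} .$$
*The isomorphisms between two games can be computed within the same bound.*

*Proof Idea.* For each profile $p$ and radius $t$, we canonize the part of the table that lies within Hamming distance $t$ of $p$. A ball of radius $t+1$ is the union of at most $n$ balls of radius $t$, one for each action to which a player could switch. Merging their canonical labelings takes one call to Fact 1 on $n^2$ points. There are only $(N+1)|A|$ pairs $(p,t)$, and a ball of radius $N$ is the whole table. ∎

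If we give up canonical forms and accept quadratic time, the dependence on $m$ matches the best bound known for graphs.

**Theorem 2.** *The symmetries of an explicit game, and the isomorphisms between two such games, can be computed in time $|\Gamma|^{2+o(1)}m^{O(\log m)}$. In particular, this is polynomial for $N=\Omega(\log m)$ players with $m$ actions each.*

The algorithm of Tewolde et al. rests on the $2^{O(\ell)}$-time isomorphism test of Luks (1999) for hypergraphs on $\ell$ vertices. Theorem 1 lowers the base of that bound to the optimal value $2$.

**Corollary 1.** *Automorphism groups and canonical forms of hypergraphs on $\ell$ vertices can be computed in time $2^{\ell+(\log\ell)^{O(1)}}$. The same holds for truth tables of Boolean functions of $\ell$ variables, under permutation and negation of the inputs.*

## 4 Preliminaries on Equilibria That Respect Symmetries

### 4.1 Strategies and Equilibria

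From now on, payoffs lie in $[0,1]$. A *strategy profile* is a vector $s\in\mathbb R^{\mathcal A}$ that restricts to a probability distribution on each $A^i$. The expected payoff of action $a$ is
$$v_a(s):=\sum_{p\in A:\,a\in p}u^{i(a)}(p)\prod_{b\in p\setminus\{a\}}s_b .$$
The profile $s$ is a *$\gamma$-well-supported Nash equilibrium* if $s_a>0$ implies $v_a(s)\ge v_b(s)-\gamma$ for all $b\in A^{i(a)}$. It is then also a $\gamma$-Nash equilibrium. It *respects* $\phi$ if $s_{\phi(a)}=s_a$ for all $a$.

**Lemma 1.** *If $s$ respects a $\delta$-symmetry $\phi$, then $|v_{\phi(a)}(s)-v_a(s)|\le\delta$ for all $a$.*

### 4.2 Safe Partitions in Place of Orbits

Fix $\delta\ge 0$. A partition $W$ of $\mathcal A$ is *safe* if every $\delta$-symmetry maps every class to itself. The *signature* of player $i$ is $(|A^i\cap\omega|)_{\omega\in W}$. We call $W$ *balanced* if any two players who have actions in a common class have the same signature. Let $\mathrm{bal}(W)$ arise from $W$ by splitting each class according to the signatures of the actions' owners.

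**Lemma 2.** *The partition $\mathrm{bal}(W)$ is balanced. It is safe if $W$ is safe.*

Let $W$ be balanced. Group the players into *types* $T$ by their signatures, and let $W_T$ be the set of classes in which players of type $T$ have actions. The sets $W_T$ partition $W$. Every player of type $T$ has the same number $c_\omega$ of actions in $\omega\in W_T$, so $|\omega|=|T|c_\omega$.

The strategy profiles that are constant on classes are parametrized by the product of simplices $X:=\prod_T\Delta(W_T)$, through $s(x)_a:=x_\omega/c_\omega$ for $a\in\omega$. Define the average payoffs
$$f_\omega(x):=\frac1{|\omega|}\sum_{a\in\omega}v_a(s(x)).$$
The *reduced problem* for $W$ and $\varepsilon\ge0$ asks for $x\in X$ such that
$$x_\omega>0\ \Longrightarrow\ f_\omega(x)\ge f_{\omega'}(x)-\varepsilon\qquad\text{for all types }T\text{ and all }\omega,\omega'\in W_T. \tag{1}$$
A solution for $\varepsilon=0$ is called *exact*.

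### 4.3 Computational Considerations

A class of games has *efficient expectations* if its encodings can be recognized in polytime, $n\le|\Gamma|$, and $v_a(s)$ can be computed in polytime for rational $s$. This is the setting of Papadimitriou and Roughgarden (2008). It includes explicit, polymatrix, graphical, anonymous and congestion games.

**Definition 3.** ALL-SYM-NASH takes a game $\Gamma$ and rationals $\delta\ge0$ and $\varepsilon>0$ in binary. It asks for an $(\varepsilon+(n-1)\delta)$-well-supported Nash equilibrium that respects every $\delta$-symmetry of $\Gamma$.

Solutions need not be easy to check, even for $\delta=0$. A profile with pairwise distinct probabilities respects all symmetries exactly when there is no nontrivial one. So when we call this problem *complete* for a class, we mean that it is equivalent to the complete problems of that class under polytime many-one reductions.

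We use three standard results.

- **(R1)** Finding $x$ with $\|F(x)-x\|_\infty\le\eta$, for $\eta$ in binary, is in PPAD whenever $F$ is a polytime computable self-map of an explicitly given polytope with an at most exponential Lipschitz constant (Etessami and Yannakakis 2010, Proposition 2.2).
- **(R2)** PPAD and PLS are closed under polytime Turing reductions between total NP search problems (Buss and Johnson 2012).
- **(R3)** $\mathrm{CLS}=\mathrm{PPAD}\cap\mathrm{PLS}$ (Fearnley et al. 2023).

## 5 Finding Equilibria That Respect All Symmetries

### 5.1 Complexity Results

**Theorem 3.** *For every class of games with efficient expectations, ALL-SYM-NASH reduces in polytime to a problem in PPAD. If the class consists of team games, or more generally of exact potential games, it reduces to a problem in CLS. For explicit games, the problem is PPAD-complete, and it is CLS-complete in team games. Hardness already holds for two players and $\delta=0$.*

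*Proof Idea.* We run the following procedure.

> **Algorithm 1.** Start with $W:=\mathrm{bal}(\{\mathcal A\})$ and repeat:
> 1. Solve the reduced problem for $W$ and $\varepsilon$. Let $s:=s(x)$ for the solution $x$.
> 2. Sort each class by the values $v_a(s)$. A *gap* is a pair of consecutive values that differ by more than $\delta$.
> 3. If there is no gap, return $s$. Otherwise cut the classes at all gaps, and let $W$ be the result of applying $\mathrm{bal}$.

By Lemma 1, no $\delta$-symmetry crosses a gap, so $W$ stays safe. When no gap remains, each action's payoff is close to its class average, and (1) gives an equilibrium. ∎

The record of a run is a certificate, checkable in polytime, that its output respects all $\delta$-symmetries.

**The loss $(n-1)\delta$ is optimal up to an additive $2\delta$.** Take a two-player team game with $m$ and $2$ actions, where $(m-1)\delta\le1$. Let the payoff be $(j-1)\delta$ whenever player 1 plays action $j$. Each transposition of actions $j$ and $j+1$ is a $\delta$-symmetry, so player 1 must play uniformly. No such profile is $\gamma$-well-supported for $\gamma<(m-1)\delta=(n-3)\delta$.

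Exact equilibria can be irrational, and they are captured by the class FIXP of Etessami and Yannakakis (2010). Here too, respecting unknown symmetries does not raise the complexity.

**Proposition 2.** *Finding an exact Nash equilibrium of an explicit game that respects all symmetries is FIXP-complete.*

### 5.2 Efficient Computation

Many symmetries make equilibria easier to find, even if we know none of them.

**Theorem 4.** *Let $k$ be the number of orbits on $\mathcal A$ of the group generated by the $\delta$-symmetries. For every class with efficient expectations, ALL-SYM-NASH can be solved in time $N^{O(k)}$ times a polynomial in the input size. Neither $k$ nor the orbits need to be given. For two players, $\varepsilon=0$ is achievable in time $2^k$ times a polynomial.*

*Proof Idea.* A safe partition has at most $k$ classes, so every reduced problem is a polynomial system in $O(k)$ variables. ∎

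**Proposition 3.** *In constant-sum polymatrix games, which include two-player zero-sum games up to rescaling, ALL-SYM-NASH can be solved with $\varepsilon=0$ in polytime.*

## 6 Conclusion

Computing the symmetries of an explicit game takes almost linear time plus a term that is quasipolynomial in the number of actions per player. An equilibrium that respects them all can be found without computing them, in the same complexity classes as when they are given.

We leave two questions open. (1) Can the almost linear time of Theorem 1 be combined with the $m^{O(\log m)}$ dependence of Theorem 2? An analogue of Fact 2 for canonization would give time $|\Gamma|^{1+o(1)}m^{O(\log m)}$. (2) If only the nonzero payoffs are listed, can the symmetries be computed in time polynomial in the input and quasipolynomial in $n$? Our algorithm visits every action profile, so it does not achieve this.

## References

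- Babai, L. 2019. Canonical form for graphs in quasipolynomial time: preliminary report. *STOC*.
- Buss, S. R.; and Johnson, A. S. 2012. Propositional proofs and reductions between NP search problems. *Ann. Pure Appl. Logic* 163(9).
- Cai, Y.; Candogan, O.; Daskalakis, C.; and Papadimitriou, C. 2016. Zero-sum polymatrix games: a generalization of minmax. *Math. Oper. Res.* 41(2).
- Cardelli, L.; Tribastone, M.; Tschaikowski, M.; and Vandin, A. 2016. Symbolic computation of differential equivalences. *POPL*.
- Cardelli, L.; Tribastone, M.; Tschaikowski, M.; and Vandin, A. 2017. Maximal aggregation of polynomial dynamical systems. *PNAS* 114(38).
- Chen, X.; Deng, X.; and Teng, S.-H. 2009. Settling the complexity of computing two-player Nash equilibria. *J. ACM* 56(3).
- Etessami, K.; and Yannakakis, M. 2010. On the complexity of Nash equilibria and other fixed points. *SIAM J. Comput.* 39(6).
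- Fearnley, J.; Goldberg, P.; Hollender, A.; and Savani, R. 2023. The complexity of gradient descent: CLS = PPAD ∩ PLS. *J. ACM* 70(1).
- Gabarró, J.; García, A.; and Serna, M. 2011. The complexity of game isomorphism. *Theor. Comput. Sci.* 412(48).
- Ghosh, A.; and Hollender, A. 2024. The complexity of symmetric bimatrix games with common payoffs. arXiv:2410.08031.
- Grohe, M.; Kersting, K.; Mladenov, M.; and Selman, E. 2014. Dimension reduction via colour refinement. *ESA*.
- Grohe, M.; Neuen, D.; Schweitzer, P.; and Wiebking, D. 2018. An improved isomorphism test for bounded-tree-width graphs. *ICALP*.
- Hajiaghayi, M.; and JafariRaviz, M. 2026. Deterministic $n^{O(\log n)}$ graph isomorphism algorithm via inherited decompositions. arXiv:2611.01399.
- Luks, E. M. 1999. Hypergraph isomorphism and structural equivalence of Boolean functions. *STOC*.
- Nash, J. 1951. Non-cooperative games. *Ann. Math.* 54(2).
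- Neuen, D. 2020. Hypergraph isomorphism for groups with restricted composition factors. *ICALP*.
- Papadimitriou, C. H.; and Roughgarden, T. 2008. Computing correlated equilibria in multi-player games. *J. ACM* 55(3).
- Renegar, J. 1992. On the computational complexity and geometry of the first-order theory of the reals, Part I. *J. Symb. Comput.* 13(3).
- Schweitzer, P.; and Wiebking, D. 2019. A unifying method for the design of algorithms canonizing combinatorial objects. *STOC*.
- Seress, Á. 2003. *Permutation Group Algorithms*. Cambridge University Press.
- Tewolde, E.; Zhang, B. H.; Oesterheld, C.; Sandholm, T.; and Conitzer, V. 2025. Computing game symmetries and equilibria that respect them. *AAAI*. arXiv:2501.08905.
- Wiebking, D. 2020. Graph isomorphism in quasipolynomial time parameterized by treewidth. *ICALP*. arXiv:1911.11257.

## A Other Related Work

**Computing symmetries.** Gabarró, García, and Serna (2011) related game isomorphism to graph isomorphism. The hypergraph algorithms of Neuen (2020) and Wiebking (2020) give time $|\Gamma|^{(\log n)^{O(1)}}$ for games. Closest to Theorem 1 is Wiebking's canonization of a relation $R$ on $n$ points in time $|R|^{O(1)}2^{(\log n)^{O(1)}}$. It covers symmetries that fix every player. Listing each profile in every order accommodates player permutations, but enlarges the relation by a factor of $N!$.

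Replacing substructures by their labeling cosets is the method of Schweitzer and Wiebking (2019). Our Lemma 3 is a variant of the merging step of Grohe et al. (2018) and Wiebking (2020). Dynamic programming with cosets goes back to Luks (1999). The new ingredient is the recursion over Hamming balls. A recursion over partial profiles would have $3^N$ subproblems for two-action games, whereas the table has only $2^N$ profiles.

**Computing equilibria.** Grohe et al. (2014) use colour refinement to shrink linear programs without computing automorphisms. Cardelli et al. (2016, 2017) aggregate differential equations by partition refinement, in the first paper guided by counterexamples from a solver. Algorithm 1 uses this refinement idea, with solutions of the reduced problem as the counterexamples, and Proposition 2 uses its symbolic form. Our parametrization by $X$ extends the orbit profiles of Tewolde et al. (2025). Theorem 4 extends their few-orbits algorithm, which builds on Papadimitriou and Roughgarden (2008). The linear program in Proposition 3 is adapted from Cai et al. (2016). The hardness statements in Theorem 3 and Proposition 2 are inherited from earlier work; our contribution there is membership.

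## B On Section 3

### Proof of Proposition 1

Membership in NP is clear. For hardness, take a graph on $[q]$ and an integer $2\le r\le q$. We ask whether the graph has an $r$-clique.

Give each player a copy of $[q]$ as action set, and let $u^1(a,a)=u^2(a,a)=1$. For $a\ne b$, define:

- $u^1(a,b)=\frac12$ if $a,b\le r$, and $u^1(a,b)=\frac14$ otherwise;
- $u^2(a,b)=\frac14$ if $ab$ is an edge, and $u^2(a,b)=0$ otherwise.

A player-exchanging $\frac14$-symmetry must map diagonal profiles to diagonal profiles. It therefore acts on both copies of $[q]$ by one permutation $\sigma$. Off the diagonal, a value of $u^1$ and a value of $u^2$ differ by more than $\frac14$ only for the pair $(\frac12,0)$. Hence $\sigma$ gives a $\frac14$-symmetry exactly when both $\sigma([r])$ and $\sigma^{-1}([r])$ are cliques.

Such a $\sigma$ exhibits an $r$-clique. Conversely, given an $r$-clique $C$, take an involution $\sigma$ with $\sigma([r])=C$. ∎

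### Merging Labeling Cosets

A *labeling* is a bijection $\lambda:\mathcal A\to[n]$. A *labeling coset* is a set $\Lambda=G\lambda$ with $G\le S_n$, where maps are composed from right to left. The coset determines its *group* $G=\Lambda\Lambda^{-1}$.

A *family* $\mathcal D=(r_a,\Lambda_a)_{a\in\mathcal A}$ assigns an integer and a labeling coset to each action. A bijection $\sigma:\mathcal A\to\mathcal A'$ is an *isomorphism* $\mathcal D\to\mathcal D'$ if $r'_{\sigma(a)}=r_a$ and $\Lambda'_{\sigma(a)}\sigma=\Lambda_a$ for all $a$.

**Lemma 3.** *In polytime, plus one call to Fact 1 on $n^2$ points, we can compute a certificate $c(\mathcal D)$ and a labeling coset $\Lambda(\mathcal D)$ such that:*

1. *the group of $\Lambda(\mathcal D)$ depends only on $c(\mathcal D)$;*
2. *a bijection $\sigma$ is an isomorphism $\mathcal D\to\mathcal D'$ if and only if $c(\mathcal D)=c(\mathcal D')$ and $\Lambda(\mathcal D')\sigma=\Lambda(\mathcal D)$.*

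*Proof.* Let the *key* of $a$ consist of $r_a$ and the canonical generator list of the group of $\Lambda_a$. Sort the keys as $k_1\le\dots\le k_n$, and let $G_j$ be the group in $k_j$.

An *arrangement* is a bijection $\theta:\mathcal A^2\to[n]^2$ of the form
$$\theta(a,b)=(\rho(a),\mu_a(b)),$$
where $\rho$ is a labeling, the key of $a$ is $k_{\rho(a)}$, and $\mu_a\in\Lambda_a$ for all $a$. The arrangements form a single coset $K\theta$. Here $K$ is the group of maps $(j,l)\mapsto(\tau(j),g_j(l))$ with $\tau\in S_n$, $k_{\tau(j)}=k_j$ and $g_j\in G_j$. This group depends only on the sorted keys. It is generated by the generators of each $G_j$, acting on row $j$, and the swaps of rows with equal keys.

Let $E$ be the digraph on $\mathcal A^2$ with one arc $(a,b)\to(b,b)$ out of each vertex. Apply Fact 1 to $K$ and $\theta(E)$, for any arrangement $\theta$. This yields $E^*$ and the set $\Theta$ of arrangements that map $E$ to $E^*$. Define
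$$c(\mathcal D):=(k_1,\dots,k_n,E^*),\qquad \Lambda(\mathcal D):=\{\rho:\rho\text{ is the first component of a member of }\Theta\}.$$
The set $\Theta$ is a coset of the stabilizer of $E^*$ in $K$. So $\Lambda(\mathcal D)$ is a coset of the image of that stabilizer under the homomorphism $(\tau,(g_j)_j)\mapsto\tau$. This proves the first claim.

Suppose that $\sigma$ is an isomorphism. Then $a$ and $\sigma(a)$ have equal keys, so the sorted keys and the groups $K$ agree. The map $\theta'\mapsto\theta'\circ(\sigma\times\sigma)$ is a bijection from the arrangements of $\mathcal D'$ to those of $\mathcal D$, and $\sigma\times\sigma$ maps $E$ to $E'$. Thus both families give the same $E^*$, and $\Theta=\Theta'\circ(\sigma\times\sigma)$. Taking first components gives $\Lambda(\mathcal D)=\Lambda(\mathcal D')\sigma$.

Conversely, suppose that the certificates agree and $\Lambda(\mathcal D')\sigma=\Lambda(\mathcal D)$. Choose $\theta\in\Theta$ and $\theta'\in\Theta'$ with $\rho'\sigma=\rho$. Then $a$ and $\sigma(a)$ have equal keys. The map $\theta'^{-1}\theta$ sends $E$ to $E'$ and has the form
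$$(a,b)\mapsto(\sigma(a),\nu_a(b)),\qquad \nu_a=(\mu'_{\sigma(a)})^{-1}\mu_a .$$
The image of the arc $(a,b)\to(b,b)$ starts at $(\sigma(a),\nu_a(b))$ and ends at $(\sigma(b),\nu_b(b))$. The only arc of $E'$ with this start ends at $(\nu_a(b),\nu_a(b))$. Hence $\nu_a=\sigma$, that is, $\mu'_{\sigma(a)}\sigma=\mu_a$. Since $\Lambda_a$ and $\Lambda'_{\sigma(a)}$ have the same group, $\Lambda'_{\sigma(a)}\sigma=\Lambda_a$. ∎

### The Recursion Over Balls

For $p\in A$, let $B_t(p)$ be the set of profiles that differ from $p$ for at most $t$ players. Let $p[a]$ be the profile obtained when player $i(a)$ switches to $a$; thus $p[a]=p$ if $a\in p$.

Let $\mathrm{Iso}_t(p,p')$ be the set of player-respecting permutations $\sigma$ of $\mathcal A$ such that $\sigma(p)=p'$ and $u^i(y)=u^{\pi(i)}(\sigma(y))$ for all $i$ and all $y\in B_t(p)$. In particular, $\mathrm{Iso}_N(p,p')$ is the set of symmetries that map $p$ to $p'$.

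**Lemma 4.** *We have $\sigma\in\mathrm{Iso}_{t+1}(p,p')$ if and only if $\sigma\in\mathrm{Iso}_t(p[a],p'[\sigma(a)])$ for all $a\in\mathcal A$.*

*Proof.* Either side makes $\sigma$ player-respecting, so $\sigma(p[a])=\sigma(p)[\sigma(a)]$. Since $B_{t+1}(p)=\bigcup_aB_t(p[a])$, the payoff conditions on the two sides are the same.

It remains to check that the right side forces $\sigma(p)=p'$. It gives $\sigma(p)[b]=p'[b]$ for every action $b$. For any player $j$, choose $b\notin A^j$, which is possible because $N\ge2$. Then $\sigma(p)$ and $p'$ agree at $j$. ∎

### Proof of Theorem 1

First replace each payoff by its rank among the distinct payoffs, in lexicographic order of their encodings.

For $t=0,\dots,N$ and every $p\in A$, we compute a certificate and a labeling coset $\Lambda_t(p)$. Let $r_t(p)$ be the rank of this certificate among the distinct certificates at level $t$. We maintain that the group of $\Lambda_t(p)$ depends only on $t$ and $r_t(p)$, and that
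$$\sigma\in\mathrm{Iso}_t(p,p')\iff r_t(p)=r_t(p')\ \text{ and }\ \Lambda_t(p')\sigma=\Lambda_t(p). \tag{2}$$
Consequently, if $r_t(p)=r_t(p')$, then $\lambda'^{-1}\lambda\in\mathrm{Iso}_t(p,p')$ for all $\lambda\in\Lambda_t(p)$ and $\lambda'\in\Lambda_t(p')$.

**Level 0.** Give player $i$ the pair $(|A^i|,u^i(p))$, and let the certificate be the sorted list of these pairs. Let $\Lambda_0(p)$ consist of the labelings that

- map each action set to an interval,
- order these intervals by nondecreasing pairs, and
- give each action of $p$ the first number in its interval.

This is a coset of the group that permutes intervals with equal pairs and sends first elements to first elements. That group is determined by the certificate. A permutation lies in $\mathrm{Iso}_0(p,p')$ exactly when it maps action sets to action sets with equal pairs and maps $p$ to $p'$. This gives (2).

**Level $t+1$.** Apply Lemma 3 to the family
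$$\mathcal D_t(p):=\big(r_t(p[a]),\,\Lambda_t(p[a])\big)_{a\in\mathcal A}$$
to obtain the certificate of $p$ and the coset $\Lambda_{t+1}(p)$. By (2) at level $t$ and Lemma 4, the isomorphisms $\mathcal D_t(p)\to\mathcal D_t(p')$ are exactly the members of $\mathrm{Iso}_{t+1}(p,p')$. Lemma 3 now gives both invariants at level $t+1$.

**The symmetry group.** Fix $p$ with $r_N(p)=1$, and write $\Lambda_N(p)=G\lambda$. By (2), the stabilizer of $p$ in $\mathrm{Sym}(\Gamma)$ is $\lambda^{-1}G\lambda$, and the orbit of $p$ consists of the profiles of rank $1$. For each such $p'$, pick $\lambda'\in\Lambda_N(p')$. The symmetries $\lambda'^{-1}\lambda$ and the stabilizer together generate $\mathrm{Sym}(\Gamma)$. We add them one at a time and keep only those that enlarge the group, at a cost of $\mathrm{poly}(n)$ each.

**The canonical form.** Rename the actions by $\lambda$, order the players by their least labels, and output the resulting table with the original payoffs. Any other choice of $p$ and $\lambda$ differs by a symmetry, so it gives the same output.

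Let $\phi:\Gamma\to\Gamma'$ be an isomorphism. We claim that $r'_t(\phi(p))=r_t(p)$ and $\Lambda'_t(\phi(p))\phi=\Lambda_t(p)$ for all $t$ and $p$. This holds for $t=0$ by construction. If it holds for $t$, then $\phi$ is an isomorphism $\mathcal D_t(p)\to\mathcal D'_t(\phi(p))$. By Lemma 3, the cosets at level $t+1$ correspond and the certificates agree. Both games then have the same set of certificates, so the ranks agree too.

Hence isomorphic games have the same output. When two outputs agree, the two labelings give an isomorphism, and composing it with $\mathrm{Sym}(\Gamma)$ gives all the others.

**Running time.** There are $N|A|$ applications of Lemma 3. All ranks and certificates have $\mathrm{poly}(n)$ bits, because $\log|A|\le n$. Sorting and writing the output cost $|\Gamma|\,\mathrm{poly}(n)$. The total is $|\Gamma|\cdot2^{O((\log n)^c)}$ for a constant $c\ge1$.

Since $n\le mN\le m\log|\Gamma|$, we have
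$$(\log n)^c=O\big((\log m)^c+(\log\log|\Gamma|)^c\big).$$
If $(\log m)^c\le\sqrt{\log|\Gamma|}$, the time is $|\Gamma|^{1+o(1)}$. Otherwise $\log|\Gamma|<(\log m)^{2c}$, and the time is $2^{O((\log m)^{2c})}$. ∎

### Proof of Theorem 2

Lemma 3 only needs $E^*$ to be a member of the $K$-orbit that is chosen consistently throughout the computation. For each sorted key list, store the digraphs $E^*$ used so far. Compare each new digraph with the stored ones using Fact 2, and store it if none lies in its orbit. When testing two games for isomorphism, share the store between the two runs.

This takes $O((N|A|)^2)$ calls on $n^2$ points. The total time is $|\Gamma|^2\,2^{O(\log^2n)}\le|\Gamma|^{2+o(1)}m^{O(\log m)}$. If every player has $m$ actions and $N=\Omega(\log m)$, then $m^{O(\log m)}\le|A|^{O(1)}$. ∎

### Proof of Corollary 1

A Boolean function is the payoff of a team game with actions $\{0,1\}$. The isomorphisms of such games are exactly the permutations and negations of inputs that carry one function to the other.

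For a hypergraph $H$, identify a profile with the set $y$ of players who choose $1$, and use the payoff $2|y|+\mathbf 1[y\in H]$. Only the all-zero profile has payoff below $2$, so isomorphisms preserve the action names. They are therefore exactly the hypergraph isomorphisms, and a canonical form of the game determines one of $H$. Apply Theorem 1 with $n=2\ell$ and $|\Gamma|=2^\ell\,\mathrm{poly}(\ell)$. ∎

## C On Sections 4 and 5

### Proof of Lemma 1

The map $\phi$ is a bijection from the profiles containing $a$ to those containing $\phi(a)$. It preserves the weights $\prod_{b\in p\setminus\{a\}}s_b$, which sum to $1$, and it changes each payoff by at most $\delta$. ∎

### Proof of Lemma 2

Two players with actions in a common new class have the same old signature. Each old class in which they have actions contributes one new class, and they have equally many actions in it. They have no actions in any other new class. So $\mathrm{bal}(W)$ is balanced.

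If $W$ is safe and $\phi$ is a $\delta$-symmetry, then $\phi(A^i\cap\omega)=A^{\pi(i)}\cap\omega$ for each $\omega\in W$. Hence $i$ and $\pi(i)$ have the same signature, and $\phi$ preserves the new classes. ∎

### Solving the Reduced Problem

**Lemma 5.** *For a class with efficient expectations and a balanced partition $W$, the reduced problem has an exact solution. For $\varepsilon>0$ it is in PPAD. For a class of exact potential games it is also in PLS.*

As usual, solutions for $\varepsilon>0$ are required to have bit length below a fixed, sufficiently large polynomial.

*Proof.* On strategy profiles, all partial derivatives of $v_a$ lie in $[0,1]$. Also $\|s(x)-s(x')\|_\infty\le\|x-x'\|_\infty$. Hence each $f_\omega$ is $n$-Lipschitz in the maximum norm.

**PPAD.** Let $F(x)$ be the Euclidean projection of $x+f(x)$ onto $X$. This map is polytime computable and $\mathrm{poly}(n)$-Lipschitz. For suitable numbers $\nu_T$ depending on $x$, it satisfies
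$$F(x)_\omega=\max\{0,\ x_\omega+f_\omega(x)-\nu_T\}\qquad(\omega\in W_T).$$
Suppose $\|F(x)-x\|_\infty\le\eta$, and put $y=F(x)$. Then $f_\omega(x)\le\nu_T+\eta$ for every $\omega\in W_T$, and $f_\omega(x)\ge\nu_T-\eta$ whenever $y_\omega>0$. By the Lipschitz bound,
$$y\text{ satisfies (1) with error }(2n+2)\eta. \tag{3}$$
Brouwer's theorem gives an exact solution. Taking $\eta=\varepsilon/(2n+2)$ in (R1) gives membership in PPAD. The formula for $F$ also shows that every exact solution is a fixed point of $F$.

**PLS.** An exact potential is a function $\Phi:A\to\mathbb R$ that changes by the deviator's payoff change under every unilateral deviation. In a team game, the common payoff is one. Extend $\Phi$ multilinearly, and normalize it to vanish at a fixed action profile. Switching the players one at a time from that profile to $s$ writes $\Phi(s)$ as a sum of $N$ expected payoff differences. So $\Phi(s)$ is polytime computable and lies in $[-N,N]$.

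Let $U(x)=\Phi(s(x))$, and let $\omega,\omega'\in W_T$. The derivative of $U$ in the direction $e_{\omega'}-e_\omega$ is
$$\sum_{i\in T}\Big(\frac1{c_{\omega'}}\sum_{a\in\omega'\cap A^i}v_a(s(x))-\frac1{c_\omega}\sum_{a\in\omega\cap A^i}v_a(s(x))\Big)=|T|\,\big(f_{\omega'}(x)-f_\omega(x)\big).$$
Put $Q=\lceil4n/\varepsilon\rceil$, and consider the points of $X$ whose coordinates are multiples of $1/Q$. If such a point violates (1) at $\omega,\omega'$, move mass $1/Q$ from $\omega$ to $\omega'$. Along this move the derivative is at least $\varepsilon-2n/Q\ge\varepsilon/2$. Thus the integer $\lfloor2QU/\varepsilon\rfloor$ strictly increases. This defines a PLS instance whose local optima satisfy (1). ∎

### Proof of Theorem 3

We analyze Algorithm 1 for any $\varepsilon\ge0$ and any valid answers in step 1.

**Safety.** The partition $\{\mathcal A\}$ is safe, so the initial $W$ is safe by Lemma 2. Suppose $W$ is safe at the start of a round, and let $\phi$ be a $\delta$-symmetry. The profile $s$ is constant on classes, so it respects $\phi$. The actions $a$ and $\phi(a)$ lie in one class, and by Lemma 1 their values differ by at most $\delta$. They are therefore on the same side of every gap. Cutting preserves safety, and so does balancing. In particular, the output respects every $\delta$-symmetry.

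**Termination.** Every round except the last increases the number of classes. There are at most $n$ rounds.

**Precision.** In the last round there are no gaps. The $j$-th largest value in a class $\omega$ is then within $(j-1)\delta$ of the largest. So the mean $f_\omega(x)$ is within $(|\omega|-1)\delta/2$ of the largest value, and likewise of the smallest. Hence
$$|v_a(s)-f_\omega(x)|\le(|\omega|-1)\delta/2\qquad(a\in\omega).$$
Let $a\in\omega$ and $b\in\omega'$ belong to the same player, with $s_a>0$. Then $x_\omega>0$, and $\omega,\omega'$ lie in the same $W_T$. By (1),
$$v_b(s)-v_a(s)\le\varepsilon+\tfrac12(|\omega|+|\omega'|-2)\,\delta\le\varepsilon+(n-1)\delta .$$

**Membership.** Consider the problem of finding the list of step 1 answers in a complete run of Algorithm 1. Such a list exists, has polynomial length, and can be checked in polytime. So this is a total NP search problem, and it Turing-reduces to the reduced problem.

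By Lemma 5 and (R2), it is in PPAD. For exact potential games it is also in PLS, and hence in CLS by (R3). The last entry of any such list yields a solution of ALL-SYM-NASH.

**Hardness.** Let $\delta=0$. Every solution is an $\varepsilon$-Nash equilibrium, and finding one in a two-player game is PPAD-hard (Chen, Deng, and Teng 2009). In a symmetric two-player team game, exchanging the players is a symmetry, so every solution is a symmetric $\varepsilon$-Nash equilibrium. Finding one is CLS-hard (Ghosh and Hollender 2024, Theorem 1). ∎

### Proof of Proposition 2

Hardness holds because finding any exact equilibrium is FIXP-hard for three players (Etessami and Yannakakis 2010).

For membership, let $\delta=0$ and start with $W=\mathrm{bal}(\{\mathcal A\})$. In the formula for $v_a$, replace each $s_b$ by a variable $z_\omega$, where $b\in\omega$. This gives a polynomial $P_a$ with at most $|A|$ monomials, computable in polytime. If $W$ is safe, the bijection in the proof of Lemma 1 shows that $P_{\phi(a)}=P_a$ for every symmetry $\phi$. So splitting the classes according to $P_a$, and then balancing, preserves safety. Repeat until nothing changes, which takes at most $n$ rounds.

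Now $v_a(s(x))=f_\omega(x)$ for all $a\in\omega$ and $x\in X$. Every exact solution of the reduced problem thus gives an exact equilibrium that respects all symmetries. For $\omega\in W_T$, let $g_\omega=\max\{0,f_\omega-\sum_{\omega'\in W_T}x_{\omega'}f_{\omega'}\}$, and consider Nash's map
$$x_\omega\mapsto\frac{x_\omega+g_\omega}{1+\sum_{\omega'\in W_T}g_{\omega'}} .$$
It maps $X$ to itself and has a polynomial-size algebraic circuit.

At a fixed point, $x_\omega\sum_{\omega'\in W_T}g_{\omega'}=g_\omega$. Each $W_T$ contains a class with $x_\omega>0$ and $g_\omega=0$, so all $g_{\omega'}$ vanish. Every fixed point is therefore an exact solution, and $s(x)$ is obtained from it by rescaling coordinates. ∎

### Proof of Theorem 4

Every class of a safe partition is a union of orbits, so $w:=|W|\le k$ throughout Algorithm 1. It suffices to solve each reduced problem within the stated time.

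Eliminate one coordinate from each simplex, leaving $d<w$ coordinates. Each $f_\omega$ is a polynomial of degree at most $N-1$ in these. The grid $\frac1{wN}\{0,\dots,N-1\}^d$ lies in $X$, so $N^d$ evaluations give all coefficients by interpolation. Their bit length is $N^{O(k)}$ times a polynomial in the input size.

The exact solutions are the points $x\in X$ for which there are numbers $\nu_T$ with
$$f_\omega(x)\le\nu_T,\qquad x_\omega\,(\nu_T-f_\omega(x))=0\qquad(\omega\in W_T). \tag{4}$$
Restricting $x$ to a box adds $O(k)$ inequalities. Replace each inequality $h\ge0$ by an equation $h-z^2=0$ in a new variable $z$, and sum the squares of all equations. The result is a single equation of degree $O(N)$ in $O(k)$ variables.

Real solvability of one equation of degree $D$ in $\ell$ variables, with $L$-bit integer coefficients, can be decided in time $\mathrm{poly}(L)\,D^{O(\ell)}$ (Renegar 1992). By bisection, $O(k\log(1/\eta))$ such tests find a box of side $\eta$ that contains an exact solution. Project a corner of this box onto $X$ to obtain $\tilde x$.

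The exact solution is a fixed point of the Lipschitz map $F$, so $\|F(\tilde x)-\tilde x\|_\infty\le\mathrm{poly}(n)\,\eta$. For a suitable $\eta=\varepsilon/\mathrm{poly}(n)$, statement (3) shows that $F(\tilde x)$ solves the reduced problem.

For $N=2$, the map $f$ is affine. For each of the at most $2^k$ candidate supports, (4) becomes a linear program, and one of these gives an exact solution. ∎

### Proof of Proposition 3

In a polymatrix game, each payoff is a sum of two-player terms, so $f$ is affine. Let $C$ be the constant sum of the payoffs. For every $x\in X$,
$$\sum_T|T|\sum_{\omega\in W_T}x_\omega f_\omega(x)=\sum_{a\in\mathcal A}s(x)_a\,v_a(s(x))=C .$$
If $f_\omega(x)\le\nu_T$ for all $T$ and $\omega\in W_T$, then $\sum_T|T|\nu_T\ge C$, with equality exactly when (4) holds. The exact solutions are therefore described by the linear system
$$x\in X,\qquad f_\omega(x)\le\nu_T\ \ (\omega\in W_T),\qquad\sum_T|T|\nu_T=C .$$
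This system is feasible by Lemma 5. Algorithm 1 solves at most $n$ such systems. ∎
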